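\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bL}{\underline{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\err}{err}

\title{On Boson Sampling and the Border Complexity of the Permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that exact BosonSampling is classically intractable in the real-number model of computation, with no assumption about the polynomial hierarchy.
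A randomized algorithm with unit-cost real arithmetic, comparisons, square roots, exponentials, and logarithms needs $n^{\Omega(\log n/(\log\log n)^2)}$ operations in the worst case to sample the output of an $n$-photon interferometer.
The bound persists under any finite multiplicative error, and for sequences of algorithms whose average total variation error on Haar-random interferometers tends to zero.
It also holds for random quantum circuits, including circuits of depth three.
The proof converts a sampler that uses $T$ operations into a circuit of size $\mathrm{poly}(n,T)$ that border computes the permanent, to which the recent superpolynomial lower bound for the permanent applies.
\end{abstract}

\section{Introduction}

Sampling problems provide some of the best evidence that quantum mechanics is hard to simulate.
The central example is BosonSampling, introduced by Aaronson and Arkhipov \cite{AA13}.
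One sends $n$ identical photons through an interferometer and records where they exit; the probability of each outcome is proportional to the squared modulus of an $n\times n$ permanent.
Aaronson and Arkhipov showed that an efficient classical algorithm for sampling from this distribution, exactly or with small multiplicative error, would collapse the polynomial hierarchy.
There is similar evidence for constant-depth circuits \cite{TD04}, commuting circuits \cite{BJS11}, and random circuits \cite{BFNV19}, and there are fine-grained versions under stronger conjectures \cite{DHKL20}.
All of these lower bounds are conditional.

An interferometer is described by real parameters, and the standard exact simulation algorithms treat these parameters algebraically.
They perform arithmetic, draw random numbers, and make comparisons, and their operation counts do not depend on any notion of precision.
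In this sense, the algorithm of Clifford and Clifford \cite{CC18} samples $n$ photons in $m$ modes with $O(n2^n)+\mathrm{poly}(m,n)$ operations, while noninteracting fermions can be sampled with polynomially many \cite{TD02}.
The natural setting for such algorithms is the real RAM, formalized by the machines of Blum, Shub, and Smale \cite{BSS89} and, for the purpose of lower bounds, by algebraic computation trees \cite{Ben83}.
Can one prove outright that bosons have no efficient sampler of this kind?

The known unconditional results do not answer this question.
Some apply only to shallow classical circuits \cite{BGK18}, and others to particular methods of simulation.
Huang, Newman, and Szegedy \cite{HNS18} proved an exponential lower bound for monotone algorithms that compute amplitudes, and they singled out sampling as the way a simulator might escape such bounds.
Cottier and Chabaud \cite{CC26} used the border complexity of multilinear formulas to limit simulation by decomposition into coherent states.
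Recently, OpenAI \cite{OAI26} and Anthropic \cite{Cla26} obtained superpolynomial lower bounds for general algebraic circuits.
These show that the amplitudes of BosonSampling are hard to compute.

Hardness of the probabilities does not imply hardness of sampling.
If the photons are distinguishable, the outcome probabilities are still permanents, yet one can sample exactly with $O(mn)$ operations by routing each photon separately.
The argument of \cite{AA13} crosses this gap by approximate counting with an $\mathsf{NP}$ oracle \cite{Sto83}, which does not produce an algebraic circuit.
Our contribution is a reduction that does.
We show that any real-number sampler for BosonSampling can be turned into a small circuit that approximates the permanent in the sense of border complexity.

\subsection{Our Results}

Our model is a randomized computation tree over $\R$, which we call a \emph{sampler} (Definition~\ref{def:sampler}).
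At unit cost, it may use an arbitrary real constant, draw a uniform real number, add, multiply, divide, compare, or evaluate an elementary function.
Its \emph{depth} is its worst-case number of operations.
We say that it has \emph{error $(\lambda,\eps)$} if its output probabilities are correct within a factor $\lambda\ge1$, apart from an additive $\ell_1$ error whose average over Haar-random inputs is at most $\eps$.

\begin{theorem*}[see Theorem~\ref{thm:boson}]
For all large $n$, all $m\ge 2n$, and all $\lambda\ge1$, there is an $\eps>0$ such that every sampler for BosonSampling with $n$ photons, $m$ modes, and error $(\lambda,\eps)$ has depth $n^{\Omega(\log n/(\log\log n)^2)}$.
The implied constant is absolute.
\end{theorem*}

Thus no real RAM performs exact BosonSampling in worst-case polynomial time, even if it is allowed to fail on a null set of interferometers.
The same holds for multiplicative error $\lambda(n)$, however fast $\lambda(n)$ grows.
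The theorem also rules out approximate samplers whose operation count is polynomial in $n$ and independent of the requested total variation error, even if a different algorithm is used for each error.
In Theorem~\ref{thm:qubits}, we prove the same bound for Haar-random quantum circuits, both in a one-dimensional brickwork architecture and in an architecture of depth three.

The only lower bound we import is the one for the permanent in the preprint \cite{OAI26}, stated below as Theorem~\ref{thm:per}.
Our reduction is independent of that result.
It shows that samplers of depth $T$ with vanishing error give border circuits of size $O(n^7(T+n^2)^2)$ for the $(n-1)\times(n-1)$ permanent.
An exponential border lower bound for the permanent would therefore yield an exponential lower bound for sampling.

We stress that this is a result about algebraic algorithms, and that the corresponding question for Turing machines remains open.
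In particular, the $\eps$ in the theorem is necessarily tiny.
A tree is nonuniform, so it can reach error $\eps$ in depth $\mathrm{poly}(m,\log(1/\eps))$ by branching on the leading bits of its inputs and random numbers and storing the answers at its leaves.
For uniform machines, excluding that running time would separate $\mathsf{P}$ from $\mathsf{PSPACE}$.
We also make no claim about expected running time.

\subsection{Our Techniques}

What separates bosons from distinguishable particles in our proof is destructive interference.
Fix one outcome and restrict to real interferometers.
The probability of that outcome vanishes on the hypersurface $\per(X)=0$ and is positive elsewhere.
Locally, this hypersurface is the graph $z=\rho(y)$ of a rational function, and a smaller permanent can be recovered from the Taylor expansion of $\rho$.
It therefore suffices to find small circuits that approximate this expansion.

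If the sampler ever tested a nonzero multiple of the permanent, we could apply B\"urgisser's theorem on the border complexity of factors \cite{Bur04}.
However, the tests made by a sampler depend on its random numbers $r$, and none of them needs to vanish on the hypersurface.
All we know is that the set of $r$ leading to our outcome has small volume when the input is near the hypersurface.
We extract a circuit from this information in three steps.

First, we replace volume by an existential condition.
We find a pattern of polynomially many points with the following property: the set of $r$ that follow a given path of the tree contains a translate of the pattern if its volume is large, and contains none if its volume is very small.
This step plays the role of approximate counting.
It is a variant of the $\eps$-net argument \cite{VC71,HW87}, related to Koiran's first-order approximation of volumes \cite{Koi95}.
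The number of points in the pattern must not depend on the two volume thresholds, and this is what lets us handle vanishing error.

Second, we move the input away from the hypersurface until a translate of the pattern first appears.
After a generic perturbation, this happens at a nondegenerate solution of a system of equations that is easy to evaluate.
The location of the first appearance is then an implicit function $\zeta(y)$, whose Taylor expansion can be computed by Newton iteration.
Here we combine the critical point method of real algebraic geometry (see \cite{BPR06}) with the idea, taken from \cite{Bur04}, of perturbing a degenerate equation before applying Newton iteration and then passing to a limit.

Third, we show that $\zeta$ approaches $\rho$ together with its derivatives.
This would be false for arbitrary functions.
It holds here because all the functions $\zeta$ that arise from trees of a given depth belong to one family definable in an o-minimal structure, which limits how often they can oscillate.

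The distinction between zero and nonzero probability is also the basis of several conditional hardness results in the Boolean setting \cite{FGHP99,DHKL20}.
On the algebraic side, Prunescu and Negulescu \cite{PN26} recently applied the new circuit lower bounds to decision algorithms over $\mathbb{C}$ that make a single equality test.

\section{Preliminaries}

We write $\vol$ for Lebesgue measure in the dimension that is clear from context.
A \emph{box} is a product of bounded open intervals.
For $W\subseteq\R^N\times\R^T$ and $x\in\R^N$, we write $W(x)=\{r:(x,r)\in W\}$.
For $p,q\ge0$ and $\lambda\ge1$, we write $\err_\lambda(q,p)$ for the distance from $q$ to the interval $[p/\lambda,\lambda p]$.
This quantity is $1$-Lipschitz in $q$ and $\lambda$-Lipschitz in $p$.

\subsection{Algebraic Circuits and Border Complexity}

An \emph{algebraic circuit} computes polynomials from variables and constants using binary gates $+,-,\times$.
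Its \emph{size} is the number of these gates.

\begin{definition}
The \emph{border complexity} $\bL(f)$ of a homogeneous polynomial $f$ of degree $k$ is the least $s$ such that $f$ is a coefficientwise limit of degree-$k$ homogeneous components of polynomials computed by circuits of size at most $s$ over $\mathbb{C}$.
\end{definition}

We use the following lower bound for the $k\times k$ permanent $\per_k$ in the form recorded in \cite[Definition~5.1 and Theorem~9.1]{PN26}.
The statement there allows the Zariski closure, which contains all coefficientwise limits.

\begin{theorem}[{\cite[Theorem~1.1]{OAI26}}]\label{thm:per}
$\bL(\per_k)\ge k^{\Omega(\log k/(\log\log k)^2)}$.
\end{theorem}

We also need two standard transformations of circuits.

\begin{lemma}[\cite{BS83,Str73}]\label{lem:standard}
Suppose $f$ has a circuit of size $s$.
Then $f$ and all its first-order partial derivatives can be computed together in size $O(s)$, and its homogeneous components of degrees $0,\ldots,d$ can be computed together in size $O(d^2s)$.
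\end{lemma}

\begin{definition}
For a function $f$ that is $C^d$ near $y$, let $J^d_yf$ be the Taylor polynomial of order $d$ of $u\mapsto f(y+u)$.
Let $\cJ_d(s)$ be the Euclidean closure of the set of truncations to degree at most $d$ of polynomials in $u$ computed by real circuits of size at most $s$.
\end{definition}

\subsection{Samplers}

The \emph{elementary functions} are $1/u$ on $(-\infty,0)$; the functions $1/u$, $\sqrt u$, and $\log u$ on $(0,\infty)$; the functions $e^u$ and $\arctan u$ on $\R$; and $\sin u$ and $\cos u$ on $(-2\pi,2\pi)$.
The proofs work for any finite list of functions that are analytic on open intervals and definable in the sense of Section~\ref{sec:definable}.

\begin{definition}\label{def:sampler}
A \emph{sampler of depth $T$} is a rooted tree with at most $T$ nodes on each root-to-leaf path.
It receives an input $x\in\R^N$ and a uniformly random $r\in(0,1)^T$.
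Its nodes are of three kinds.
\begin{itemize}
\item A \emph{computation step} has one child. Its value is a real constant, a coordinate of $x$ or $r$, the sum, difference, or product of two earlier values, or an elementary function of an earlier value.
\item A \emph{branch} has two children, and selects one according to whether an earlier value is positive.
\item A \emph{leaf} is labeled by an outcome.
\end{itemize}
A run that applies an elementary function outside its domain produces no outcome.
When one outcome has been designated as \emph{accepting}, we write $q(x)$ for its probability on input $x$.
\end{definition}

Equality tests, biased coins, and Gaussian variables can each be simulated in constant depth.
Unrolling a real RAM that has these operations and always halts within $T$ steps gives a sampler of depth $O(T)$.
We will analyze a sampler one path at a time, in the following form.

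\begin{definition}
A \emph{guarded program of length $t$} is a sequence of at most $t$ computation steps in the variables $(x,r)\in\R^N\times\R^T$, some of whose values are marked as \emph{guards}.
The guards must include $r_j$ and $1-r_j$ for all $j$.
Whenever an elementary function with domain $(a,b)$ is applied to a value $u$, the guards must include $u-a$ if $a$ is finite and $b-u$ if $b$ is finite.
The \emph{region} of the program is the set of $(x,r)$ at which all steps are defined and all guards are positive.
\end{definition}

A region is an open subset of $\R^N\times(0,1)^T$, and every value of the program is analytic on it.

\begin{lemma}\label{lem:paths}
Consider a sampler of depth $T$ with acceptance probability $q$, a box $B\subseteq\R^N$, and $\xi>0$.
There are at most $2^T$ guarded programs of length $O(T)$ whose regions $W_i$ satisfy
\[
\int_B\Big|q(x)-\sum_i\vol W_i(x)\Big|\,dx\le\xi .
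\]
\end{lemma}

\begin{proof}
Replace every test $v>0$ by $v>\theta$, where $\theta>0$.
For fixed $(x,r)$, the run is unchanged once $\theta$ is smaller than all positive values tested during that run.
By dominated convergence, the new acceptance probability tends to $q$ in $L^1(B)$ as $\theta\to0$.
For each branch, the sets $\{(x,r):v=\theta\}$ are disjoint for distinct $\theta$, so all but countably many are null.
Choose a small $\theta$ for which they are null at every branch.

For each accepting leaf, take the computation steps on its path.
Add the guard $v-\theta$ or $\theta-v$ for each branch on the path, according to the direction taken, and add the mandatory guards.
The resulting regions are disjoint, and their union is the accepting set of the modified sampler up to a null set.
\end{proof}

\subsection{Quantum Sampling Problems}

An input to \emph{BosonSampling} with $n$ photons and $m$ modes is a complex $m\times n$ matrix $A$ with orthonormal columns.
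An outcome is a tuple $S=(s_1,\ldots,s_m)$ of nonnegative integers with sum $n$.
It has probability
\[
p_A(S)=\frac{|\per(A_S)|^2}{s_1!\cdots s_m!},
\]
where $A_S$ consists of $s_i$ copies of the $i$-th row of $A$ for each $i$.

An \emph{architecture} is a list of $g$ pairs of qubits.
An input to \emph{circuit sampling} on this architecture is a tuple $A\in U(4)^g$ of gates to be applied to these pairs in order.
Here $p_A$ is the distribution obtained by applying the circuit to $|0\cdots0\rangle$ and measuring every qubit.

In both problems, a sampler receives the real and imaginary parts of the entries of $A$.
A compact group, $U(m)$ or $U(4)^g$, acts transitively on the inputs by left multiplication.
A \emph{Haar-random} input is one drawn from the invariant probability measure.

\begin{definition}
A sampler with outcome probabilities $q_A(S)$ has \emph{error $(\lambda,\eps)$} if, for Haar-random $A$,
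\[
\mathbb{E}_A\sum_S\err_\lambda\big(q_A(S),p_A(S)\big)\le\eps .
\]
\end{definition}

An exact sampler has error $(1,0)$, and a sampler with multiplicative error $\lambda$ has error $(\lambda,0)$.
A sampler with average total variation error $\eps$ has error $(1,2\eps)$.

\subsection{Definable Sets}\label{sec:definable}

We call a set or function \emph{definable} if it is first-order definable, with real parameters, in the structure $\R_{\mathrm{an},\exp}$.
This is the ordered real field together with the exponential function and the restricted analytic functions.
Semialgebraic sets and our elementary functions are definable, and so is anything obtained from definable objects by Boolean operations and quantification over $\R$.
A \emph{definable family with $k$ parameters} is the collection of fibers of a definable subset of $\R^k\times\R^l$ over the points of $\R^k$.
A family of functions is definable if the family of their graphs is.

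For fixed $N$, $T$, and $t$, there are only finitely many guarded programs of length $t$ up to the choice of constants.
Their regions therefore form a definable family with $t+1$ parameters, one of which selects the shape of the program.

The structure $\R_{\mathrm{an},\exp}$ is o-minimal \cite{vdDM94}.
We use the following consequences.
For the first three, see \cite{vdD98,vdDM96}; for the last, see \cite{JL10,ADHMS16}.

\begin{fact}\label{fact:omin}
Definable sets are Borel, and the following hold.
\begin{enumerate}
\item[(a)] For each definable family of sets, there is a constant $C$ such that every line meets every member in at most $C$ intervals. Single points count as intervals.
\item[(b)] If $f$ is a definable map on $D\subseteq\R^l$ and $d\in\mathbb{N}$, then almost every point of $D$ has a neighborhood contained in $D$ on which $f$ is $C^d$.
\item[(c)] From the nonempty fibers of a definable set, one can select one point each by a definable map.
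\item[(d)] For all large $K$, the members of a definable family with $k$ parameters cut out at most $K^{k+1}$ distinct subsets of any set of at most $K$ points.
\end{enumerate}
\end{fact}

We derive three lemmas from these facts.
Their constants $C$, $\eta$, and $b$ may depend arbitrarily on the family, but they will never affect the size of a circuit.

\begin{lemma}\label{lem:net}
Let $\mathcal{F}$ be a definable family of subsets of $(0,1)^T$ with $k$ parameters, and let $M=3k+4$.
There are $v_1,\ldots,v_M\in(0,1)^T$ and $\eta>0$ such that every member of $\mathcal{F}$ containing $v_1,\ldots,v_M$ has volume greater than $\eta$.
\end{lemma}

\begin{proof}
Let $K$ be large, put $\eta=K^{-1/3}$, and draw $K$ independent uniform points.
By the Vapnik--Chervonenkis inequality \cite{VC71} and Fact~\ref{fact:omin}(d), the probability that the fraction of points in some member of $\mathcal{F}$ differs from its volume by more than $\eta$ is at most $4(2K)^{k+1}e^{-\eta^2K/8}<1$.
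Hence there is a list of $K$ points such that each member of volume at most $\eta$ contains at most $2\eta K$ of them.

Among the $K^M$ ordered $M$-tuples from this list, the number contained in some member of volume at most $\eta$ is at most
\[
K^{k+1}(2\eta K)^M=2^MK^{-1/3}\cdot K^M .
\]
This is less than $K^M$ for large $K$, and any remaining tuple has the required property.
\end{proof}

\begin{lemma}\label{lem:shift}
For each definable family of subsets of $(0,1)^T$, there is a constant $C$ such that every member $A$ and every $h\in\R^T$ satisfy $\vol\{r\in A:r+h\notin A\}\le C\|h\|_1$.
\end{lemma}

\begin{proof}
If $h$ is parallel to a coordinate axis, Fact~\ref{fact:omin}(a) and Fubini's theorem bound the volume of the symmetric difference of $A$ and $A-h$ by $C\|h\|_1$.
The general case follows by the triangle inequality for symmetric differences.
\end{proof}

\begin{lemma}\label{lem:derivatives}
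Let $\mathcal{H}$ be a definable family of real functions whose domains lie in a box $Y$.
Let $d\in\mathbb{N}$ and $\kappa,\mu>0$.
There is a $b>0$ such that, for each $h\in\mathcal{H}$, the following holds outside a set of volume at most $\mu$: if $|h(y)|\le b$, then $h$ is $C^d$ near $y$ and $|\partial^\alpha h(y)|\le\kappa$ for all $|\alpha|\le d$.
\end{lemma}

\begin{proof}
Let $U_h$ be the open set of points near which $h$ is defined and $C^d$.
By Fact~\ref{fact:omin}(b), it contains almost every point of the domain of $h$.
For $g=\partial^\alpha h$ with $|\alpha|<d$, a coordinate $i$, and $s,s'>0$, consider
\[
E=\{y\in U_h:\ |g(y)|\le s,\ |\partial_ig(y)|>s'\}.
\]
These sets form a definable family, so each line in direction $i$ meets $E$ in a bounded number of intervals.
On each interval, $\partial_ig$ has constant sign, so the interval has length at most $2s/s'$.
Thus $\vol E\le C's/s'$, where $C'$ does not depend on $h$, $s$, or $s'$.

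Let $0<\theta<1$, put $s_j=\kappa\theta^{d-j}$ for $0\le j\le d$, and let $b=s_0$.
Suppose that $y\in U_h$, that $|h(y)|\le b$, and that some derivative of order at most $d$ exceeds $\kappa$ in absolute value at $y$.
Take the least $j$ for which some derivative of order $j$ exceeds $s_j$ in absolute value.
Then $j\ge1$, and $y$ lies in one of the sets $E$ with $(s,s')=(s_{j-1},s_j)$.
The number of these sets does not depend on $h$ or $\theta$, and each has volume at most $C'\theta$.
Choosing $\theta$ small finishes the proof.
\end{proof}

\section{Lifting Border Complexity Lower Bounds to Samplers}

In this section, we show that if the acceptance probability of a shallow sampler vanishes precisely on a hypersurface, then the Taylor expansion of that hypersurface has small border complexity.
We split the input as $x=(z,y)$ with $z\in\R$ and $y\in\R^{N-1}$.

We begin with the function that records where a region first appears as $z$ increases.
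Let $W$ be the region of a guarded program, and define
\[
\Phi=\prod_{\text{guards }g}\frac{g}{1+g}\ :\ W\to(0,1).
\]
Let $\rho$ be a definable function on a box $Y\subseteq\R^{N-1}$.
For $\alpha<\beta$, $\gamma>0$, and $\tau\in\R^T$, put
\begin{equation}\label{eq:zeta}
\zeta(y)=\min\big\{z\in[\rho(y)+\alpha,\rho(y)+\beta]\ :\ \Phi(z,y,r)+\tau\cdot r\ge\gamma\text{ for some }r\in W(z,y)\big\}
\end{equation}
at those $y\in Y$ where the minimum exists.

\begin{lemma}\label{lem:envelope}
Let $W$ be the region of a guarded program of length $t$, let $d\ge1$, and let $\mu>0$.
Suppose that the set
\[
Y'=\{y\in Y:\ W(\rho(y)+\alpha,y)=\emptyset\ \text{ and }\ W(\rho(y)+\beta,y)\ne\emptyset\}
\]
has volume greater than $\mu$.
Then there are $\gamma$ and $\tau$ such that, for all $y$ in a set of volume greater than $\mu$, the function $\zeta$ is defined and analytic near $y$, and $J^d_y\zeta\in\cJ_d(s)$ with $s=O(d^2t+dT^2+N)$.
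\end{lemma}

\begin{proof}
We first check that, for every $\gamma>0$, the set $\{\Phi\ge\gamma\}\subseteq W$ is closed in $\R^{N+T}$.
On this set every guard is at least $\gamma$.
Consider a convergent sequence in it.
By induction on the steps of the program, every value is defined and continuous at the limit point.
Indeed, the argument of each elementary function converges, and the guards keep it at distance at least $\gamma$ from the finite endpoints of the domain.
The limit point therefore lies in $W$ and satisfies $\Phi\ge\gamma$.

Choose $\gamma_0>0$ so small that the definable set
\[
Y''=\{y\in Y':\ \Phi(\rho(y)+\beta,y,r)\ge2\gamma_0\text{ for some }r\in W(\rho(y)+\beta,y)\}
\]
still has volume greater than $\mu$.
Let $\Lambda\subseteq\R^{1+T}$ be the nonempty open set of $(\gamma,\tau)$ with $0<\gamma<\gamma_0$ and $\|\tau\|_1<\gamma/2$.

Fix $y\in Y''$ and $(\gamma,\tau)\in\Lambda$.
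Since $|\tau\cdot r|<\gamma/2$ on $W$, the set of pairs $(z,r)$ that are feasible in \eqref{eq:zeta} is nonempty and lies in $\{\Phi\ge\gamma/2\}$.
It is thus closed and bounded, and the minimum is attained at some $(z,r)$.
We have $z>\rho(y)+\alpha$ because $y\in Y'$.
If $\Phi+\tau\cdot r>\gamma$ at this point, we could decrease $z$, since $W$ is open.
If equality held but $\nabla_r\Phi+\tau\ne0$, we could move $r$ to make the inequality strict and then decrease $z$.
Hence every minimizer satisfies
\begin{equation}\label{eq:critical}
G(z,y,r)=(\gamma,\tau),\qquad\text{where}\quad G=(\Phi-r\cdot\nabla_r\Phi,\ -\nabla_r\Phi).
\end{equation}

For each $y$, the map $(z,r)\mapsto G(z,y,r)$ is analytic from an open subset of $\R^{1+T}$ to $\R^{1+T}$.
By Sard's theorem, its critical values form a null set.
The set of $(y,\gamma,\tau)$ for which $(\gamma,\tau)$ is a critical value is definable, hence measurable.
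By Fubini's theorem, we can fix $(\gamma,\tau)\in\Lambda$ that is a regular value for almost every $y$.

By Fact~\ref{fact:omin}(c), there is a definable map $y\mapsto r(y)$ on $Y''$ such that $(\zeta(y),r(y))$ is a minimizer.
By Fact~\ref{fact:omin}(b), almost every $y\in Y''$ has a neighborhood inside $Y''$ on which $\zeta$ and $r$ are continuous.
Fix such a $y$ for which $(\gamma,\tau)$ is also a regular value; these $y$ form a set of volume greater than $\mu$.
Let $P=(\zeta(y),y,r(y))$.
The Jacobian matrix $D$ of $G$ with respect to $(z,r)$ at $P$ is invertible.
By the implicit function theorem and continuity, $(\zeta,r)$ agrees near $y$ with the unique local solution of \eqref{eq:critical}, and this solution is analytic.

It remains to compute its Taylor expansion.
The function $\Phi$ is computed in $O(t)$ steps.
Replace each elementary function in this computation by its Taylor polynomial of order $d+1$ about the value of its argument at $P$.
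This gives a circuit of size $O(dt)$ for a polynomial that agrees with $\Phi$ to order $d+1$ at $P$.
Since $T\le t$, Lemma~\ref{lem:standard} then gives a circuit of size $O(dt)$ for a polynomial map $\widetilde G$ that agrees with $G$ to order $d$ at $P$.
For $w=(w',w'')\in\R\times\R^T$, put
\[
F(w,u)=\widetilde G\big(\zeta(y)+w',\,y+u,\,r(y)+w''\big)-(\gamma,\tau).
\]
Let $\m$ be the ideal of power series in $u$ with no constant term, and let $w_*(u)$ be the Taylor series of $(\zeta,r)(y+u)-(\zeta,r)(y)$.
Then $F(w_*,u)\equiv0\pmod{\m^{d+1}}$.
Define
\[
w_0=0,\qquad w_{i+1}=w_i-D^{-1}F(w_i,u).
\]
We claim that $w_i\equiv w_*\pmod{\m^{i+1}}$ for $0\le i\le d$.
This holds for $i=0$.
If it holds for some $i<d$, then
\[
F(w_i,u)\equiv F(w_*,u)+D(w_i-w_*)\equiv D(w_i-w_*)\pmod{\m^{i+2}},
\]
so it holds for $i+1$.
Thus $J^d_y\zeta$ is the truncation of $\zeta(y)$ plus the first coordinate of $w_d$.
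Computing $y+u$ takes $O(N)$ gates, and each of the $d$ iterations takes $O(dt+T^2)$ gates.
\end{proof}

We now apply this lemma to regions obtained from a sequence of increasingly accurate samplers.

\begin{proposition}\label{prop:zeroset}
Let $B=I\times Y_0\subseteq\R\times\R^{N-1}$ be a box, let $\rho:Y_0\to\R$ be definable and analytic, and let $y_0\in Y_0$ satisfy $\rho(y_0)\in I$.
Let $p:B\to[0,\infty)$ be continuous, with $p(z,y)=0$ if and only if $z=\rho(y)$.
Fix $\lambda\ge1$ and $T$.
Suppose that for every $\eps>0$ there is a sampler of depth $T$ whose acceptance probability satisfies
\[
\int_B\err_\lambda(q(x),p(x))\,dx\le\eps .
\]
Then for every $d\ge1$, we have $J^d_{y_0}\rho\in\cJ_d(s)$ with $s=O(d^2(T+N)^2)$.
\end{proposition}

\begin{proof}
Let $t_0=O(T)$ bound the length of the programs in Lemma~\ref{lem:paths}, and let $\mathcal{W}$ be the family of regions of all guarded programs of length $t_0$.
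The sets
\[
\{v\in(0,1)^T:\ r+\delta v\in W(x)\}\qquad(W\in\mathcal{W},\ x\in\R^N,\ r\in\R^T,\ \delta>0)
\]
form a definable family with $O(T+N)$ parameters.
Lemma~\ref{lem:net} gives $\eta>0$ and points $v_1,\ldots,v_M$ with $M=O(T+N)$.
Put $v_0=0$.
For $W\in\mathcal{W}$ and $\delta>0$, define
\[
W^\delta=\{(x,r):\ r+\delta v_i\in W(x)\text{ for }i=0,\ldots,M\}.
\]
Concatenating $M+1$ shifted copies of the program for $W$ shows that $W^\delta$ is the region of a guarded program of length $t=O((T+N)T)$.
Let $C$ be the constant of Lemma~\ref{lem:shift} for the family of fibers $W(x)$.
We have
\begin{align}
\vol W(x)\le\delta^T\eta&\quad\Longrightarrow\quad W^\delta(x)=\emptyset,\label{eq:small}\\
\vol W(x)>CMT\delta&\quad\Longrightarrow\quad W^\delta(x)\ne\emptyset.\label{eq:large}
\end{align}
For \eqref{eq:small}, note that if $r\in W^\delta(x)$, then the set of $v\in(0,1)^T$ with $r+\delta v\in W(x)$ contains $v_1,\ldots,v_M$, and so has volume greater than $\eta$.
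For \eqref{eq:large}, apply Lemma~\ref{lem:shift} to each of the shifts $\delta v_1,\ldots,\delta v_M$ and take a union bound.

Fix $\kappa>0$.
We will find a point $y$ within distance $\kappa$ of $y_0$ such that $J^d_y\rho$ is coefficientwise within $\kappa$ of an element of $\cJ_d(s)$.
Since $\cJ_d(s)$ is closed and $J^d_y\rho$ is continuous in $y$, this will prove the proposition.
We make the following choices, in order.
\begin{enumerate}
\item Choose a box $Y\ni y_0$ of diameter at most $\kappa$, with $\overline Y\subseteq Y_0$, and choose $b_0>0$, so that the compact slab $\Sigma[0,b_0]$ lies in $B$. Here
\[
\Sigma[a,b]=\{(z,y):\ y\in\overline Y,\ a\le z-\rho(y)\le b\}.
\]
Put $\nu=\vol Y$ and $\mu=2^{-T-1}\nu$.
\item Let $\mathcal{H}$ consist of the functions $\zeta-\rho$, where $\zeta$ is given by \eqref{eq:zeta} for any guarded program of length $t$ and any $\alpha,\beta,\gamma,\tau$.
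This family is definable.
Choose $b\in(0,b_0)$ that satisfies Lemma~\ref{lem:derivatives} for $\mathcal{H}$, $d$, $\kappa$, and $\mu$.
\item Let $\ell>0$ be the minimum of $p/\lambda$ on $\Sigma[b/2,b]$.
Choose $\delta>0$ with $CMT\delta<2^{-T-1}\ell$, and put $\sigma=\delta^T\eta$.
\item Choose $a\in(0,b/2)$ such that $\lambda p\le\sigma/2$ on $\Sigma[0,a]$.
This is possible because $p$ is uniformly continuous on $\Sigma[0,b_0]$ and vanishes on $\Sigma[0,0]$.
\end{enumerate}

Only now do we choose a sampler.
Given a sampler, let $W_1,W_2,\ldots\in\mathcal{W}$ be the at most $2^T$ regions from Lemma~\ref{lem:paths}, and put $\tilde q(x)=\sum_i\vol W_i(x)$.
Call $x\in B$ \emph{bad} if $\err_\lambda(\tilde q(x),p(x))\ge\min(\sigma,\ell)/2$.
By the hypothesis and Lemma~\ref{lem:paths}, we can make $\int_B\err_\lambda(\tilde q,p)$ arbitrarily small.
By Markov's inequality, we can therefore make the volume of the bad set less than $a\nu/4$.

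The shear $(z,y)\mapsto(z-\rho(y),y)$ preserves volume.
By Fubini's theorem, there are $\alpha\in(0,a)$ and $\beta\in(b/2,b)$ such that each of the points $x_\alpha=(\rho(y)+\alpha,y)$ and $x_\beta=(\rho(y)+\beta,y)$ is bad only for a set of $y\in Y$ of volume less than $\nu/4$.
So neither point is bad for a set of $y$ of volume greater than $\nu/2$.
For each such $y$, we have
\[
\tilde q(x_\alpha)<\sigma\qquad\text{and}\qquad\tilde q(x_\beta)>\ell/2 .
\]
By \eqref{eq:small}, the first inequality implies that $W_i^\delta(x_\alpha)$ is empty for every $i$.
The second implies that $\vol W_i(x_\beta)>2^{-T-1}\ell$ for some $i$, and then $W_i^\delta(x_\beta)$ is nonempty by \eqref{eq:large}.
By the pigeonhole principle, one index $i$ serves for a set of $y$ of volume greater than $\mu$.

Apply Lemma~\ref{lem:envelope} to $W_i^\delta$.
We obtain a function $\zeta$ with $\zeta-\rho\in\mathcal{H}$ such that $J^d_y\zeta\in\cJ_d(s)$ for a set of $y$ of volume greater than $\mu$, where
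\[
s=O(d^2t+dT^2+N)=O(d^2(T+N)^2).
\]
By \eqref{eq:zeta}, we have $0<\zeta-\rho<b$ on this set.
By the choice of $b$, the set contains a point $y$ at which all derivatives of $\zeta-\rho$ of order at most $d$ are bounded by $\kappa$ in absolute value.
This is the point we were looking for.
\end{proof}

We next specialize to the permanent.
Let $n\ge2$ and $k=n-1$.
We use coordinates $x=(z,b,c,E)\in\R\times\R^k\times\R^k\times\R^{k\times k}$ on the space of real $n\times n$ matrices, writing
\[
X(x)=\begin{pmatrix}z&b^\top\\ c&\tfrac12(I_k+E)\end{pmatrix}.
\]
Fix a box $B_n\subseteq\R^{n^2}$ around the origin on which $\per(I_k+E)\ne0$ and $X(x)$ has operator norm less than~$1$.

\begin{theorem}\label{thm:lift}
Let $p(x)=w(x)\per(X(x))^2$, where $w$ is continuous and positive on $B_n$.
Fix $\lambda\ge1$ and $T$.
Suppose that for every $\eps>0$ there is a sampler of depth $T$ with $\int_{B_n}\err_\lambda(q,p)\le\eps$.
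Then
\[
\bL(\per_{n-1})=O\big(n^5(T+n^2)^2\big).
\]
\end{theorem}

\begin{proof}
Let $P(E)=\per(I_k+E)$, and write $\partial_{ij}$ for the derivative with respect to $E_{ij}$.
Expanding along the first row and column gives
\[
\per(X(x))=2^{-k}\Big(zP+2\sum_{i,j}c_ib_j\,\partial_{ij}P\Big).
\]
The zeros of $p$ in $B_n$ are thus the points with $z=\rho(b,c,E)$, where
\[
\rho(b,c,E)=-2\sum_{i,j}c_ib_j\,\frac{\partial_{ij}P}{P}.
\]
Since $\rho(0)=0$, Proposition~\ref{prop:zeroset} applies with $y_0=0$, $N=n^2$, and $d=n$.
It shows that $J^n_0\rho\in\cJ_n(s)$ with $s=O(n^2(T+n^2)^2)$.

Write $f_l$ for the degree-$l$ homogeneous component of a power series $f$.
Let $E_{i*}$ be the $i$-th row of $E$, and let $e_i$ be the $i$-th unit vector.
For $1\le l\le k$, define
\begin{equation}\label{eq:pi}
\pi_l=-\frac12\sum_{i=1}^k\rho_{l+1}(E_{i*},e_i,E).
\end{equation}
Because $\rho$ is bilinear in $b$ and $c$, the polynomial $\pi_l$ is the degree-$l$ component of $P^{-1}\sum_{i,j}E_{ij}\partial_{ij}P$.
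Euler's identity gives $\sum_{i,j}E_{ij}\partial_{ij}P=\sum_jjP_j$.
Multiplying through by $P$ and comparing degrees, we get
\begin{equation}\label{eq:newton}
P_0=1,\qquad P_j=\frac1j\sum_{l=1}^j\pi_lP_{j-l}\quad(1\le j\le k).
\end{equation}
Finally, $P_k=\per(E)$.

Equations \eqref{eq:pi} and \eqref{eq:newton} can be applied to any polynomial $Q(b,c,E)$ in place of $\rho$.
Let $\Psi(Q)$ be the polynomial they produce in place of $P_k$.
It depends only on the truncation of $Q$ to degree $n$, and it does so continuously.
If $Q$ has a circuit of size $s$, then Lemma~\ref{lem:standard} and the $k$ substitutions in \eqref{eq:pi} give $\Psi(Q)$ a circuit of size $O(n^3s)$.
Take a sequence of such $Q$ whose truncations tend to $J^n_0\rho$.
The degree-$k$ components of $\Psi(Q)$ then tend to $\per(E)$, so $\bL(\per_k)=O(n^3s)$.
\end{proof}

\begin{remark}
The zeros of $p$ are essential.
Choose a uniformly random permutation $\pi$ and accept with probability $\frac12(1+\prod_iX_{i,\pi(i)})$.
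This sampler has polynomial depth, and on $B_n$ it accepts with probability exactly $\frac12(1+\per(X)/n!)$, a polynomial that is as hard to compute as the permanent.
\end{remark}

\section{Lower Bounds for Quantum Sampling}

In this section, we apply Theorem~\ref{thm:lift} to BosonSampling and circuit sampling.
In each case, we find a family of inputs on which one outcome has probability proportional to $\per(X)^2$.
Such a family has Haar measure zero, so a sampler with small average error could be wrong on all of it.
We deal with this by moving the family slightly under the group action.

\begin{definition}
One of our sampling problems \emph{contains the $n\times n$ permanent} if there are an outcome $S_0$ and a continuous map $V$ from $B_n$ to the set of inputs with the following properties.
\begin{enumerate}
\item We have $p_{V(x)}(S_0)=w(x)\per(X(x))^2$ for a continuous positive function $w$.
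\item For each element $U$ of the group acting on the inputs, there is a preprocessing of $x$ by $O(n^3)$ computation steps after which any real coordinate of $UV(x)$ can be computed in $O(n)$ steps.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:average}
Suppose a sampling problem contains the $n\times n$ permanent.
Fix $\lambda\ge1$ and $T$.
If the problem has a sampler of depth $T$ and error $(\lambda,\eps)$ for every $\eps>0$, then
\[
\bL(\per_{n-1})=O\big(n^7(T+n^2)^2\big).
\]
\end{proposition}

\begin{proof}
Fix $\xi>0$.
By uniform continuity, there is a neighborhood $\mathcal{N}$ of the identity in the group such that
\[
\lambda\vol(B_n)\,\big|p_{UA}(S_0)-p_A(S_0)\big|\le\xi
\]
for all $U\in\mathcal{N}$ and all inputs $A$.
Let $h>0$ be the Haar probability of $\mathcal{N}$, and take a sampler with error $(\lambda,h\xi/\vol B_n)$.

For each $x$, if $U$ is Haar-random, then $UV(x)$ is a Haar-random input.
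Hence
\[
\mathbb{E}_U\int_{B_n}\err_\lambda\big(q_{UV(x)}(S_0),\,p_{UV(x)}(S_0)\big)\,dx\le h\xi ,
\]
and the integral is at most $\xi$ for some $U\in\mathcal{N}$.
For this $U$, the choice of $\mathcal{N}$ gives
\[
\int_{B_n}\err_\lambda\big(q_{UV(x)}(S_0),\,w(x)\per(X(x))^2\big)\,dx\le2\xi .
\]
On input $x$, run the sampler on $UV(x)$, computing each coordinate when it is requested, and accept if the outcome is $S_0$.
This is a sampler of depth $O(nT+n^3)$.
Since $\xi$ was arbitrary, Theorem~\ref{thm:lift} gives the claimed bound.
\end{proof}

\begin{theorem}\label{thm:boson}
There is an absolute constant $a>0$ such that the following holds for all sufficiently large $n$.
For every $m\ge2n$ and $\lambda\ge1$, there is an $\eps>0$ such that every sampler for BosonSampling with $n$ photons, $m$ modes, and error $(\lambda,\eps)$ has depth greater than $n^{a\log n/(\log\log n)^2}$.
\end{theorem}

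\begin{proof}
For $x\in B_n$ and $X=X(x)$, the matrix $I_n-X^\top X$ is positive definite.
Let $R$ be its Cholesky factor, so that $R^\top R=I_n-X^\top X$.
It depends continuously on $x$ and is computed in $O(n^3)$ steps using arithmetic, reciprocals, and square roots.
The $m\times n$ matrix
\[
V(x)=\begin{pmatrix}X\\R\\0\end{pmatrix}
\]
has orthonormal columns.
Only its first $2n$ rows can be nonzero, so each entry of $UV(x)$ takes $O(n)$ further steps.
The outcome with one photon in each of the first $n$ modes has probability $\per(X)^2$.
Thus BosonSampling contains the $n\times n$ permanent.

Let $T=\lfloor n^{a\log n/(\log\log n)^2}\rfloor$.
If no $\eps$ as in the statement existed, there would be a sampler of depth $T$ and error $(\lambda,\eps)$ for every $\eps>0$.
Proposition~\ref{prop:average} would then give $\bL(\per_{n-1})=O(n^7(T+n^2)^2)$, with an absolute implied constant.
For small enough $a$ and large $n$, this contradicts Theorem~\ref{thm:per}.
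\end{proof}

We conclude with circuits on qubits.
The \emph{$n\times n$ brickwork architecture} has $n$ qubits on a line and $n$ layers of gates.
Its layers alternate between the pairs $(1,2),(3,4),\ldots$ and the pairs $(2,3),(4,5),\ldots$.

\begin{theorem}\label{thm:qubits}
Consider circuit sampling on either of the following families of architectures:
\begin{enumerate}
\item the $n\times n$ brickwork architecture;
\item an explicit architecture, constructed below, with $n^{O(1)}$ qubits and three layers of disjoint two-qubit gates.
\end{enumerate}
There is an absolute constant $a>0$ such that, for all sufficiently large $n$ and every $\lambda\ge1$, there is an $\eps>0$ for which every sampler with error $(\lambda,\eps)$ has depth greater than $n^{a\log n/(\log\log n)^2}$.
\end{theorem}

\begin{proof}
We first build a circuit with $k^{O(1)}$ qubits and two-qubit gates whose all-zero amplitude is proportional to the permanent of a real $k\times k$ matrix $X$.
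Take a data qubit for each entry of $X$, and rotate it to the state $(|0\rangle+X_{ij}|1\rangle)/\sqrt{1+X_{ij}^2}$.
Next apply a fixed reversible circuit that flips a flag qubit unless the data qubits encode a permutation matrix, and that returns its work qubits to $|0\rangle$.
Finally apply a Hadamard gate to each data qubit.
All of this can be done exactly with two-qubit gates.
The amplitude of the all-zero outcome is
\[
2^{-k^2/2}\prod_{i,j}(1+X_{ij}^2)^{-1/2}\cdot\per(X).
\]
Every entry of every gate can be computed from $X$ in $O(1)$ steps, and this remains true after each gate is multiplied by a fixed unitary.

Using swaps and identity gates, this circuit fits into the $n\times n$ brickwork architecture for some $k=n^{\Omega(1)}$.
Neither permuting the qubits nor adding idle ones changes the all-zero amplitude.
Hence the brickwork architecture contains the $k\times k$ permanent.

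For the second family, take $k=n$ and apply the teleportation construction of Terhal and DiVincenzo \cite{TD04}.
Give each gate its own pair of qubits, and add an auxiliary qubit for each wire that joins two gates.
The first layer prepares a Bell pair on each auxiliary qubit and the qubit where its wire ends.
The second layer applies all of the original gates.
The third layer applies the inverse of the Bell preparation to each auxiliary qubit and the qubit where its wire begins.
Projecting such a pair onto $|00\rangle$ implements one half of the identity map along the wire.
The all-zero amplitude is therefore multiplied by a fixed power of $1/2$, and this architecture contains the $n\times n$ permanent.

In both cases $k=n^{\Omega(1)}$, so Proposition~\ref{prop:average} and Theorem~\ref{thm:per} give the bound as in the proof of Theorem~\ref{thm:boson}.
\end{proof}

\end{document}
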